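\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\coh}{{\rm H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\proj}{Proj}

\begin{document}

\title{Periods and the components of stable limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\footnotetext[0]
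{\hspace{-18pt}2020 {\itshape Mathematics Subject Classification}.
Primary 14D07; Secondary 14D06, 14E30, 32G20.}
\maketitle

\begin{abstract}
For a degeneration of projective manifolds of any dimension
equipped with a holomorphic top form,
we prove that every irreducible component of the stable limit
is detected by a period:
the integral of the form over some integral relative cycle
has the same order as the form has along the component.
Log canonical centers produce logarithmic terms.
No condition is imposed on the singularities of the limit.
The proof combines a vanishing theorem for twisted log de Rham complexes
with the polarized limiting mixed Hodge structure of a cyclic covering.
\end{abstract}

\section*{Introduction}

\begin{para}
A projective degeneration over a disc has two canonical limits.
One is the limiting mixed Hodge structure
of Schmid \cite{Schmid} and Steenbrink \cite{SteenbrinkLHS}.
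By Steenbrink \cite{SteenbrinkLE} and Fujisawa \cite{Fujisawa},
this structure and a polarization on it
can be constructed from the singular fiber with its log structure alone.
The other, for varieties or pairs of general type,
is the stable limit given by the minimal model program.
A basic problem is to decide
how much of the stable limit is visible in Hodge theory.

The monodromy theorem gives upper bounds.
The multiplicities of the components of a normal crossing fiber
restrict the exponents of the periods,
and their intersections restrict the powers of $\log t$.
In the opposite direction,
it is known how to detect the components
on which a given top form has the {\slshape smallest} order.
They span the skeleton of Kontsevich--Soibelman \cite{KS}
(see also \cite{MN}),
and they govern the growth of the volume and the dominant periods
(Halle--Nicaise \cite{HN}, Boucksom--Jonsson \cite{BJ}).
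The remaining components carry a negligible part of the volume.
They may be rational varieties,
and the leading term of the form on them may be exact.
In this article we show that they are all detected nevertheless.
\end{para}

\begin{para}
\label{statement}
Let $X_t$ be an algebraic family of projective manifolds of dimension $n$
and $\varphi_t$ a family of non-zero holomorphic $n$-forms.
Let $Z_t$ be a divisor which contains the zeros of $\varphi_t$
and has affine complement.
For example, $Z_t$ can be the zero divisor
if $X_t$ is canonically polarized,
and any ample divisor if $X_t$ is a Calabi--Yau manifold.
After a base change, the log canonical model of the family
has a reduced fiber $Y_c$ at $t=0$, the stable limit.
We call the order of $\varphi$ along an irreducible component of $Y_c$
a {\slshape level}.
To a level $w$ we attach an integer $k(w)\ge 1$.
If the model has normal crossings,
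$k(w)$ is the largest number of components of level $w$ with a common point.
The general definition is in \ref{levels}.

Our main result, Theorem \ref{main theorem}, is the following.
{\slshape For every level $w$ and every $j$ with $0\le j<k(w)$,
there exists $\gamma\in\coh_n(X_t,Z_t;\bZ)$ such that}
\begin{equation*}
\int_{\gamma}\varphi_t\ \sim\ c\,t^w(\log t)^j,\qquad c\ne0 .
\end{equation*}
Thus $w$ is an exponent of the Picard--Fuchs equation
with multiplicity at least $k(w)$.
This is a converse to the monodromy theorem on the stable model.
It also yields a criterion for good reduction:
if no non-zero integral period is negligible compared with another one,
then the stable limit is irreducible
and has canonical singularities off the boundary
(Corollary \ref{criterion}).
By taking roots of pluricanonical forms,
the result applies to all degenerations of canonically polarized manifolds,
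even to those with $p_g=0$ (Corollary \ref{general type}).
\end{para}

\begin{para}
For the smallest level, the statement amounts to the results quoted above.
For $n=1$, it can be read off from the theory of
Bainbridge--Chen--Gendron--Grushevsky--M\"oller \cite{BCGGM1}, \cite{BCGGM2},
from which we borrow the word ``level''.

The closest results in higher dimension
concern the Bernstein--Sato polynomial of a function.
Loeser \cite{Loeser} obtained roots of it from the non-vanishing
of the class of a multivalued residue form on an exceptional divisor,
using a theorem of Deligne--Mostow \cite{DM}.
Esnault--Viehweg \cite{EVDM} extended that theorem to higher dimension
under positivity and non-resonance hypotheses.
See Blanco \cite{Blanco} and Esterov \cite{Esterov} for later developments.
Budur--Shi--Zuo \cite{BSZ} apply the logarithmic Akizuki--Nakano theorem
of \cite{AMPW} to detect a residue form in a logarithmic lattice,
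for the poles which they call remarkable.
We use the same vanishing theorem for a similar purpose.
In our situation all the exponents are integers,
so that non-resonance fails everywhere,
and the class on a component has to be connected
with an integral cycle on the whole fiber.

The relative cohomology cannot be replaced by the absolute one,
and there can be exponents which are not levels (Remark \ref{examples}).
We do not treat the divisors which are contracted on the stable model.
In particular, this article does not settle
the question of \cite{HN} on the monodromy property
of Calabi--Yau degenerations.
\end{para}

\begin{para}
The proof has three steps.
First, we twist the relative log de Rham complex
by a divisor which is close to the ample log canonical divisor.
The components of the singular fiber can then be ordered
so that the theorem of \cite{AMPW} applies to them one after another.
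Second, we show that the iterated Kodaira--Spencer class
does not annihilate $\varphi$ on the part of level $w$.
Here we follow an idea of Viehweg--Zuo \cite{VZ}
and compare with a cyclic covering.
We choose the covering so that the level $w$ becomes the smallest one,
where the polarization is effective.
Third, we identify the eigenspaces of the residue
with the cohomology of nearby cycles on suitable strata.
This provides the integral cycles.

Section \ref{preliminaries} contains the notation and the known results
which we use.
Section \ref{stable limits} is about the stable limit and its levels.
In Section \ref{complexes} we compute the twisted complexes locally.
The first two steps are carried out in
Sections \ref{vanishing} and \ref{comparison},
and the third one in Section \ref{main results}.
\end{para}

\section{Preliminaries}
\label{preliminaries}

In this section, we describe our setting and quote three theorems.
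Varieties are defined over $\bC$.
De Rham complexes are taken in the analytic topology.

\begin{para}
\label{setting}
A {\slshape semistable pair} consists of
a projective morphism $f:X\longrightarrow C$ with connected fibers
from a smooth variety of dimension $n+1\ge2$ onto a smooth affine curve,
a point $0\in C$,
and a reduced simple normal crossing divisor
\begin{equation*}
D=\sum_iD_i=Y+Z,\qquad Y=f^{\ast}(0),
\end{equation*}
such that $X$ and all the strata of $Z$ are smooth over $C\setminus\{0\}$.
We shrink $C$ around $0$ freely,
and fix a function $t$ on $C$ which has a simple zero at $0$
and no other zero.
We set
\begin{equation*}
U=X\setminus D,\qquad
\omega_X^p=\Omega_X^p(\log D),\qquad
\omega_{X/C}^p=\omega_X^p/\dlog t\wedge\omega_X^{p-1}.
\end{equation*}
These sheaves are locally free, and the sequence
\begin{equation}
\label{basic:eq}
\begin{CD}
0@>>>\omega_{X/C}^{p-1}@>{\dlog t\wedge}>>\omega_X^p@>>>\omega_{X/C}^p@>>>0
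\end{CD}
\end{equation}
is exact. In particular $\omega^n_{X/C}\simeq\cO_X(K_X+D)$.
\end{para}

\begin{defn}
A {\slshape volume form} on a semistable pair
is a rational section $\varphi$ of $\omega_{X/C}^n$ such that
\begin{equation*}
\dv\varphi=\sum_i\alpha_iD_i,
\qquad \alpha_i\ge1\ \text{ if }D_i\subset Z.
\end{equation*}
In other words, for $t\ne0$
the restriction $\varphi_t$ is a holomorphic $n$-form on $X_t$
without zeros outside $Z_t$.
\end{defn}

By resolution of singularities and semistable reduction \cite{KKMS},
the data in \ref{statement} give, after a base change,
a semistable pair with a volume form for which $U$ is affine.
The group $\coh_n(X_t,Z_t;\bZ)$ is the Borel--Moore homology of $U_t$,
and so it does not depend on the compactification.
Cycles are transported continuously in $t$.
All asymptotic formulas are understood for $t\to0$ in a fixed sector.

\begin{thm}
\label{AN}
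Let $E$ be a smooth projective variety of dimension $n$,
$\Gamma$ a simple normal crossing divisor and $L$ a divisor on $E$.
Assume that $L-\Phi$ is ample for a $\bQ$-divisor $\Phi$
which is supported on $\Gamma$ and has coefficients in $[0,1)$.
Then
\begin{equation*}
\coh^q(E,\Omega_E^p(\log\Gamma)(-L))=0\qquad\text{for }p+q<n.
\end{equation*}
\end{thm}

This is the Serre dual of the main theorem of \cite{AMPW}
in the case $G=D$ there.

\begin{para}
\label{normal form}
Let $M$ be a free $\bC\{t\}$-module of finite rank
with an operator $\theta$ satisfying the Leibniz rule over $t\,d/dt$.
Assume that the endomorphism $N$ of $M/tM$ induced by $\theta$ is nilpotent.
Then the elements killed by a power of $\theta$
form a subspace which maps isomorphically onto $M/tM$.
This gives a functorial identification
\begin{equation}
\label{normal form:eq}
M=(M/tM)\otimes_{\bC}\bC\{t\},\qquad \theta=N+t\frac{d}{dt}.
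\end{equation}
The multivalued flat sections are $t^{-N}v$ for $v\in M/tM$.
\end{para}

\begin{thm}
\label{Steenbrink}
For a semistable pair, the stalk
$M=(R^nf_{\ast}\omega_{X/C}^{\bullet}(-Z))_0$
with the Gauss--Manin operator $\theta=\nabla_{t\,d/dt}$
is as in $\ref{normal form}$,
and it extends the flat bundle with fibers $\coh^n(X_t,Z_t;\bC)$.
Let $\Psi$ be the complex of nearby cycles
of the extension by zero of $\bQ_{X\setminus Z}$.
There is an isomorphism
\begin{equation*}
\omega_{X/C}^{\bullet}(-Z)\otimes\cO_Y\simeq\Psi\otimes_{\bQ}\bC
\end{equation*}
in the derived category of sheaves on $Y$,
which sends $v\in M/tM$ to the flat section $t^{-N}v$.
\end{thm}

For $Z=0$ this is in \cite[\S2]{SteenbrinkLHS}.
Both sides are compared there with $\omega_X^{\bullet}[\log t]$.
The general case follows by resolving the three complexes
by the corresponding complexes on the closed strata of $Z$.

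\begin{thm}
\label{Schmid}
Assume that $Z=0$.
Let $F$ be the filtration on $M/tM$ induced by the stupid filtration
of $\omega^{\bullet}_{X/C}\otimes\cO_Y$,
and $W$ the weight filtration of $N$ centered at $n$.
\begin{enumerate}
\item[{\rm(i)}]
$(M/tM,W,F)$ is a mixed Hodge structure,
and $N^j:\gr_{n+j}^W\longrightarrow\gr_{n-j}^W$
is an isomorphism of type $(-j,-j)$ for $j\ge0$.
\item[{\rm(ii)}]
If $v\in M$ and $v(0)\in W_{n+j}$ for an integer $j$,
then the Hodge norm of $v$ satisfies $\|v(t)\|^2=O(|\log|t||^j)$.
\end{enumerate}
\end{thm}

The filtration $F$ is the limit of the Hodge filtrations
by \cite{SteenbrinkLHS}.
Thus (i) is a part of the theorem
that the limiting mixed Hodge structure is polarized
(\cite[(6.16)]{Schmid}; see \cite{Fujisawa} for log deformations).
We obtain (ii) by applying the estimate \cite[(6.6)]{Schmid}
for flat sections to each term of the expansion of $v$ in a flat frame.

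\section{Stable limits}
\label{stable limits}

From now on, we fix a semistable pair with $U$ affine
and a volume form $\varphi$.
Multiplication of $\varphi$ by a power of $t$
has an evident effect on all our statements.
So we may assume in the proofs that $\alpha_i\ge1$ for all $i$.

\begin{lem}
\label{model}
The pair $(X,D)$ has a log canonical model $(X_c,D_c)$ over $C$,
and $X_c\setminus D_c=U$.
The push-forward $A_c$ of $\dv\varphi$
is an ample $\bQ$-Cartier divisor with support $D_c$,
linearly equivalent to $K_{X_c}+D_c$.
The variety $X_c$ is Cohen--Macaulay.
\end{lem}
\begin{proof}
The log canonical ring of $(X,D)$ is
$R=\bigoplus_{m\ge0}\coh^0(X,\cO_X(m\dv\varphi))$.
The union of its graded pieces in the function field is $\cO(U)$,
because every $\alpha_i$ is positive.
Hence $K_X+D$ is big over $C$.
For a small rational $\epsilon>0$,
the pair $(X,D-\epsilon\dv\varphi)$ is klt,
and its log canonical class is $(1-\epsilon)(K_X+D)$.
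Therefore $R$ is finitely generated by \cite{BCHM},
and $X_c=\proj R$ is the log canonical model.
The locus where $1\in R_1$ does not vanish is the spectrum of $\cO(U)$.
This proves the assertions on $D_c$ and $A_c$.
Since $(X_c,D_c-\epsilon A_c)$ is klt,
$X_c$ is Cohen--Macaulay by \cite[5.22]{KM}.
\end{proof}

\begin{defn}
\label{levels}
We write $D_c=Y_c+Z_c$, where $Y_c$ is the fiber over $0$.
It is reduced, and we call it the {\slshape stable limit}.
The {\slshape level} of an irreducible component of $Y_c$
is the order of $\varphi$ along it.
For a level $w$, we set
\begin{equation*}
T=Z_c\cup(\text{the components of $Y_c$ of level different from $w$}),
\qquad V=Y_c\setminus T.
\end{equation*}
On $X_c\setminus T$ we have $A_c=wY_c$,
and $t^{-w}\dlog t\wedge\varphi$ generates $\cO(K_{X_c}+D_c)$.

Take a log resolution of $(X_c,D_c)$.
A prime divisor on it is called an lc place if its discrepancy is $-1$.
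We denote by $k(w)$ the largest number of lc places
which pass through one point lying over $V$.
Since the components of $Y_c$ are lc places, we have $k(w)\ge1$.
Our results hold for any choice of the resolution.
\end{defn}

We fix a level $w$ and write $k=k(w)$.
The following lemma is the only property of $k$
needed for the main theorem.

\begin{lem}
\label{volume}
There is a point $x_0\in V$ such that,
for every neighborhood $\Omega$ of $x_0$ in $X_c$,
we have
\begin{equation*}
\int_{\Omega\cap U_t}|t^{-w}\varphi_t|^2\ge c\,|\log|t||^{k-1}
\end{equation*}
for some $c>0$ and for all small $t\ne0$.
\end{lem}
\begin{proof}
Take a general point, lying over $V$, of an intersection of $k$ lc places,
and let $x_0$ be its image.
In suitable coordinates at this point,
we have $t=z_1^{m_1}\cdots z_k^{m_k}$ with $m_i>0$,
and $t^{-w}\dlog t\wedge\varphi$ is a unit times
\begin{equation*}
\dlog z_1\wedge\dots\wedge\dlog z_k\wedge dz_{k+1}\wedge\dots\wedge dz_{n+1}.
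\end{equation*}
Put $y_i=-\log|z_i|$.
The integral over a small polydisc is comparable to the volume of the simplex
$\{\sum m_iy_i=-\log|t|,\ y_i\ge\text{const}\}$ of dimension $k-1$.
\end{proof}

\begin{para}
\label{base change}
Consider a base change given by $t=s^e$ near $0$.
The pull-back of $X_c$ is Cohen--Macaulay and regular in codimension one,
because $Y_c$ is reduced. Hence it is normal.
With the reduced inverse image of $D_c$,
it is log canonical by \cite[5.20]{KM},
and the divisor of $\varphi$ on it is the pull-back of $A_c$.
So it is the log canonical model of the new family.
The levels are multiplied by $e$,
and the conclusion of Lemma \ref{volume} is preserved.
\end{para}

\begin{lem}
\label{good model}
After a base change and a change of the compactification $X$ of $U$,
we may assume the following.
\begin{enumerate}
\item[{\rm(i)}]
The identity of $U$ extends to a morphism $\mu:X\longrightarrow X_c$.
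\item[{\rm(ii)}]
There is an ideal sheaf $\cI$ on $X_c$ with zero set $T$
such that $\cI\cO_X=\cO_X(-G)$ for a divisor $G$.
\item[{\rm(iii)}]
There is an ample $\bQ$-divisor $P$ supported on $D$
with $P\le\mu^{\ast}A_c$.
\end{enumerate}
\end{lem}
\begin{proof}
Blow up the ideal of $T$,
and resolve the resulting pair by blow-ups with centers outside $U$.
Then apply the semistable reduction of \cite{KKMS}.
It consists of a normalized base change
and a toroidal blow-up centered in the fiber over $0$,
and it keeps the horizontal boundary in normal crossing position.
Properties (i) and (ii) are clear, $\cI$ being pulled back.
To get $P$, start from $A_c$, pull it back at each step,
and subtract a small multiple of the exceptional Cartier divisor
at each blow-up.
\end{proof}

\begin{para}
\label{B}
We assume these properties and set
\begin{equation*}
A=\mu^{\ast}A_c=\sum_ia_iD_i,\qquad B=\lceil A\rceil=\sum_ib_iD_i.
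\end{equation*}
We have $a_i>0$ because $\mu^{-1}(D_c)=D$,
and $a_i\le\alpha_i$ because $(X_c,D_c)$ is log canonical.
As $\alpha_i$ is an integer, we obtain $1\le b_i\le\alpha_i$.
In particular,
\begin{equation*}
\varphi\in\coh^0(X,\omega^n_{X/C}(-B)).
\end{equation*}
Let $Y'$ be the sum of the components of $D$ which are not mapped into $T$.
Every component of $Z$ is mapped into $Z_c$, so that $Y'\le Y$.
By construction,
\begin{equation}
\label{Y':eq}
a_i=b_i=w\ \text{ for }D_i\subset Y',
\qquad \operatorname{Supp}G=D-Y'.
\end{equation}
\end{para}

\section{Twisted log de Rham complexes}
\label{complexes}

In this section, $B'=\sum b'_iD_i$ and $B''=\sum b''_iD_i$ denote
arbitrary integral divisors supported on $D$ with $Z\le B'\le B''$.

\begin{para}
The subsheaves $\omega^p_{X/C}(-B')$ form a subcomplex
of $\omega_{X/C}^{\bullet}$.
We denote its restriction to $Y$, as a complex of sheaves, by $K(B')$.
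It is a complex of torsion free $\bC\{t\}$-modules. We set
\begin{equation*}
\oK(B')=K(B')/tK(B')=K(B')/K(B'+Y).
\end{equation*}
The sequences \eqref{basic:eq}, twisted by $-B'$,
form an exact sequence of complexes.
Its connecting morphism is an endomorphism $\theta$ of $K(B')$
in the derived category of $\bC$-sheaves.
In the same way $\theta$ acts on $K(B')/K(B'')$,
compatibly with inclusions and projections.
It acts on the cohomology of every locally closed subset of $Y$,
with or without compact supports,
and it satisfies the Leibniz rule over $t\,d/dt$.
On $\coh^n(Y,K(Z))$ it is the Gauss--Manin operator.

Let $F$ be the stupid filtration on $Q=K(B')/K(B'')$.
The same construction gives
$\theta:F^pQ\longrightarrow F^{p-1}Q$.
On the graded pieces, $\theta$ induces up to sign
the connecting homomorphism
\begin{equation*}
\kappa:\coh^q(Y,Q^p)\longrightarrow\coh^{q+1}(Y,Q^{p-1})
\end{equation*}
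of the $\cO_X$-linear sequence \eqref{basic:eq}
tensored with $\cO_X(-B')/\cO_X(-B'')$.
\end{para}

\begin{lem}
\label{local}
For $x\in Y$, set $b'(x)=\max\{b'_i\,;\ x\in D_i\subset Y\}$.
Let $\Lambda_x\subset\omega^1_{X/C,x}$ be the $\bC$-span of
$\dlog z_1,\dots,\dlog z_r$,
where $t=z_1\cdots z_r$ in local coordinates at $x$. Then
\begin{equation*}
\cH^q(K(B'))_x=
\begin{cases}
0&\text{if }x\in Z,\\
t^{b'(x)}\bC\{t\}\otimes\bigwedge^q\Lambda_x&\text{if }x\notin Z,
\end{cases}
\end{equation*}
and $\theta$ acts as $t\,d/dt$.
The complex $K(B')/K(B'')$ is acyclic on $Y\cap Z$,
and for $x\notin Z$ we have
\begin{equation*}
\cH^q(K(B')/K(B''))_x
=\bigoplus_{b'(x)\le m<b''(x)}t^m\textstyle\bigwedge^q\Lambda_x .
\end{equation*}
\end{lem}
\begin{proof}
Let $Z$ be given by $z_{r+1}\cdots z_l=0$.
The stalk of $K(B')$ is the Koszul complex,
on the module $z_1^{b'_1}\cdots z_l^{b'_l}\bC\{z\}$,
of the commuting operators
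\begin{equation*}
z_i\partial_i-z_1\partial_1\ \ (2\le i\le r),\qquad
z_i\partial_i\ \ (r<i\le l),\qquad
\partial_i\ \ (i>l).
\end{equation*}
The Poincar\'e lemma removes the variables $z_i$ with $i>l$.
The other operators act on monomials with integral eigenvalues.
Divide the monomials according to the first operator
whose eigenvalue is not zero.
On each of the resulting summands that operator is invertible,
as division by non-zero integers preserves convergence.
Thus only the monomials killed by all the operators contribute,
and these are the powers of $t$.
If $x\in Z$, the module contains none of them.
Otherwise it contains $t^m$ if and only if $m\ge b'(x)$.
The action of $\theta$ is given by
$d(t^m\xi)=m\dlog t\wedge t^m\xi$
for a product $\xi$ of the forms $\dlog z_i$.
The last assertion follows from the long exact sequence.
\end{proof}

\begin{lem}
\label{free}
Let $S$ be a union of irreducible components of $Y$.
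Then $M_S=\coh^n(S,K(Z))$ is as in $\ref{normal form}$, and
$M_S/tM_S=\coh^n(S,\oK(Z))$.
\end{lem}
\begin{proof}
By Lemma \ref{local},
$\cH^q(K(Z))=\cH^q\otimes_{\bC}\bC\{t\}$,
where $\cH^q$ is the kernel of $\theta$.
The sheaf $\cH^q$ is isomorphic to $\cH^q(\oK(Z))$,
which is constructible.
Since $S$ is compact,
the $E_2$-terms of the hypercohomology spectral sequence are
$\coh^p(S,\cH^q)\otimes\bC\{t\}$ with $\theta=t\,d/dt$.
The differentials are $\bC\{t\}$-linear and commute with $\theta$,
so they are given by constant matrices.
Hence every $\coh^m(S,K(Z))$ is an iterated extension
of finitely many copies of $(\bC\{t\},t\,d/dt)$.
Both assertions follow.
\end{proof}

\section{Vanishing theorem}
\label{vanishing}

We return to the divisors $B$ and $Y'$ of \ref{B}.
In this section, we filter $\cO_X(-B)\otimes\cO_Y$
so that Theorem \ref{AN} applies to every graded piece.

\begin{prop}
\label{vanishing theorem}
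For $p+q<n$, we have
\begin{equation*}
\coh^q(Y,\omega^p_{X/C}(-B)\otimes\cO_Y)=0,\qquad
\coh^q(Y,\omega^p_{X/C}(-B)\otimes\cO_{Y'})=0.
\end{equation*}
\end{prop}
\begin{proof}
For a large and divisible $m$,
the sheaf $\cI\cdot\cO_{X_c}(mA_c)$ is generated by global sections.
Then $A-G/m$ is semiample.
For a rational number $\eta$ with $0<\eta<1$, the $\bQ$-divisor
\begin{equation*}
A'=(1-\eta)(A-G/m)+\eta P
\end{equation*}
is ample and satisfies $A'\le A$.
We write $B-A'=\sum g_iD_i$.
If $m$ is large and $\eta$ is small, then $0\le g_i<1$ for all $i$.
By \eqref{Y':eq}, we have $g_i=O(\eta)$ for $D_i\subset Y'$,
and $g_i\ge(1-\eta)/m$ for the other components.
Take $\eta$ much smaller than $1/m$,
and lower the coefficients of $P$ slightly
so that the $g_i$ become distinct.
We can then number the components $D_1,\dots,D_r$ of $Y$ so that
\begin{equation*}
g_1<g_2<\dots<g_r,\qquad Y'=D_1+\dots+D_{r'}.
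\end{equation*}

Set $L_j=B+D_1+\dots+D_{j-1}$.
The sheaves $\cO_X(-B)\otimes\cO_Y$ and $\cO_X(-B)\otimes\cO_{Y'}$
are iterated extensions of the sheaves $\cO_X(-L_j)|_{D_j}$,
for $j\le r$ and for $j\le r'$ respectively.
The coefficient of $D_i$ in
\begin{equation*}
\Phi_j=L_j-(A'+g_jY)
\end{equation*}
is $1+g_i-g_j$ for $i<j$, is $g_i-g_j$ for $j\le i\le r$,
and is $g_i$ for $D_i\subset Z$.
So all the coefficients lie in $[0,1)$, and that of $D_j$ is zero.
Thus $\Phi_j|_{D_j}$ is supported on $\Gamma_j=(D-D_j)|_{D_j}$
and has coefficients in $[0,1)$.
Moreover $(L_j-\Phi_j)|_{D_j}$ is ample, because $Y$ is principal.
Since $\dlog t$ has residue $1$ along $D_j$, we have
\begin{equation*}
\omega^p_{X/C}|_{D_j}\simeq\Omega^p_{D_j}(\log\Gamma_j).
\end{equation*}
Theorem \ref{AN} now shows that
$\coh^q(D_j,\omega^p_{X/C}(-L_j)|_{D_j})=0$ for $p+q<n$ and for all $j$.
\end{proof}

\section{Comparison with a cyclic covering}
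\label{comparison}

We set $Q=K(B)/K(B+Y')$,
so that $Q^p=\omega^p_{X/C}(-B)\otimes\cO_{Y'}$.
In this section, we prove that
$(\theta-w)^{k-1}$ does not annihilate the class of $\varphi$
in $\coh^n(Y,Q)$.

\begin{para}
\label{covering}
Let $x_0$ be the point in Lemma \ref{volume}.
Take $m$ as in the preceding proof,
and a global section $h$ of $\cI\cdot\cO_{X_c}(mA_c)$
which generates this sheaf at $x_0$.
We regard $h$ as a rational function.
Then $t^{mw}h$ is a unit at $x_0$.
On $X$, the divisor
\begin{equation*}
\Gamma=\dv h+mB
\end{equation*}
satisfies $\Gamma\ge G$.
So it is effective, and it contains all the components of $D-Y'$.

We adjoin an element $u$ with $u^m=h$ to the function field of $X$,
and apply resolution and semistable reduction.
We obtain a semistable pair
$(\wt X,\wt Y+\wt Z)\longrightarrow\wt C$,
with a local coordinate $s$ on $\wt C$ such that $t=s^e$,
and a morphism $\pi:\wt X\longrightarrow X$
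with $\pi^{-1}(D)=\wt Y\cup\wt Z$.
For small $s\ne0$, the morphism $\wt X_s\longrightarrow X_t$
is surjective and generically finite.

The divisor
\begin{equation*}
\wt\Gamma=\dv u+\pi^{\ast}B=\frac1m\pi^{\ast}\Gamma
\end{equation*}
is integral and effective.
Its support contains $\pi^{-1}(D-Y')$. Therefore
\begin{equation}
\label{inequalities:eq}
\wt\Gamma\ge\wt Z,\qquad \wt\Gamma+\pi^{\ast}Y'\ge\wt Y+\wt Z.
\end{equation}
We now discard $\wt Z$, and let
\begin{equation*}
\wt Q=\Omega^{\bullet}_{\wt X/\wt C}(\log\wt Y)\otimes\cO_{\wt Y}
\end{equation*}
be the relative log de Rham complex
of the projective log deformation $\wt Y$.
Its operators $\wt\theta$ and $\wt\kappa$ are defined with $\dlog s$.
\end{para}

\begin{lem}
\label{rho}
The assignment $\xi\mapsto u\,\pi^{\ast}\xi$ induces homomorphisms
\begin{equation*}
\rho:\coh^q(Y,Q^p)\longrightarrow\coh^q(\wt Y,\wt Q^p)
\end{equation*}
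with $\wt\kappa\rho=e\,\rho\kappa$.
\end{lem}
\begin{proof}
The pull-back of a section of $\omega_X^p$
has log poles along $\wt Y+\wt Z$.
By \eqref{inequalities:eq}, the assignment sends $\omega_X^p(-B)$ into
\begin{equation*}
\Omega^p_{\wt X}(\log(\wt Y+\wt Z))(-\wt Z)\subset\Omega^p_{\wt X}(\log\wt Y),
\end{equation*}
and it sends $\omega_X^p(-B-Y')$ into $s\,\Omega^p_{\wt X}(\log\wt Y)$.
The same holds for relative forms.
Since $\pi^{\ast}\dlog t=e\dlog s$,
we get a morphism between the short exact sequences
which define $\kappa$ and $\wt\kappa$,
with the factor $e$ on the first terms.
\end{proof}

The assignment does not commute with the exterior derivative.
It will be used only on the graded pieces of $F$.

\begin{prop}
\label{kappa}
We have $\kappa^{k-1}\varphi\ne0$ in $\coh^{k-1}(Y,Q^{n-k+1})$.
\end{prop}
\begin{proof}
The form $\wt\varphi=u\,\pi^{\ast}\varphi$ is a section of
$\Omega^n_{\wt X/\wt C}(\log\wt Y)$.
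Let $v\in F^n\coh^n(\wt Y,\wt Q)$ be the class of $\rho\varphi$.
It is the value at $s=0$ of the class of $\wt\varphi$.
Near $x_0$, the function $|u|$ is comparable to $|t|^{-w}$.
Thus Lemma \ref{volume} gives
\begin{equation*}
\int_{\wt X_s}|\wt\varphi_s|^2\ge c\,|\log|s||^{k-1}
\end{equation*}
with $c>0$.
The left hand side is the square of the Hodge norm.
By Theorem \ref{Schmid} (ii), we have $v\notin W_{n+k-2}$.

Let $j\ge k-1$ be the smallest integer with $v\in W_{n+j}$.
Since $F^{n+1}=0$, the image of $v$ in $\gr^W_{n+j}$
is a non-zero element of type $(n,j)$.
By Theorem \ref{Schmid} (i), the image of $\wt\theta^jv$ in $\gr^W_{n-j}$
is a non-zero element of type $(n-j,0)$.
Hence $\wt\theta^jv\notin F^{n-j+1}$.

If $\wt\kappa^j\rho\varphi$ were zero,
then $\wt\theta^j\rho\varphi\in\coh^n(\wt Y,F^{n-j}\wt Q)$
would come from $\coh^n(\wt Y,F^{n-j+1}\wt Q)$, which is a contradiction.
Therefore $\wt\kappa^{k-1}\rho\varphi\ne0$,
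and we conclude by Lemma \ref{rho}.
\end{proof}

\begin{cor}
\label{nonvanishing}
The operator $\theta-w$ is nilpotent on $\coh^n(Y,Q)$,
and we have $(\theta-w)^{k-1}[\varphi]\ne0$ there.
\end{cor}
\begin{proof}
We apply Lemma \ref{local} to $B\le B+Y'$.
The cohomology of $Q_x$ can be non-zero only if
the maximum $b(x)$ is attained by a component of $Y'$.
In this case $b(x)=w$ by \eqref{Y':eq},
and $\theta$ acts as $w$.
This proves the first assertion.

The element $(\theta-w)^{k-1}[\varphi]$ is defined
in $\coh^n(Y,F^{n-k+1}Q)$.
Its image in $\coh^{k-1}(Y,Q^{n-k+1})$ is $\pm\kappa^{k-1}\varphi\ne0$.
Proposition \ref{vanishing theorem} implies
$\coh^{n-1}(Y,Q/F^{n-k+1}Q)=0$.
Hence $\coh^n(Y,F^{n-k+1}Q)$ injects into $\coh^n(Y,Q)$.
\end{proof}

\section{Main results}
\label{main results}

\begin{para}
\label{strata}
For an integer $m\ge1$, we set
\begin{equation*}
Y_m=\{x\in Y\,;\ b(x)\ge m\},\qquad S_m=Y_m\setminus Y_{m+1},
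\end{equation*}
where $b(x)$ is defined for $B$ as in Lemma \ref{local}.
Each $Y_m$ is a union of components, and $Y_1=Y$.
We also set
\begin{equation*}
B_m=Z+\sum_{D_i\subset Y}\min(b_i,m)D_i.
\end{equation*}
Inside $K(Z)$, we have the inclusions
\begin{equation}
\label{inclusions:eq}
K(B)\subset K(B_m)\supset K(Z+mY)=t^mK(Z).
\end{equation}
By Lemma \ref{local}, the first one is a quasi-isomorphism on $S_m$,
and the second one is a quasi-isomorphism on $Y_m$.
The same is true for the induced morphisms of the complexes $\oK$.
A subscript $(m)$ will denote the generalized eigenspace of $\theta$
for the eigenvalue $m$.
\end{para}

\begin{lem}
\label{eigenspaces}
The natural morphisms
\begin{equation*}
\coh^q(Y,\oK(B))_{(m)}\longrightarrow\coh^q(Y_m,\oK(B))_{(m)}
\longleftarrow\coh_c^q(S_m,\oK(B))
\end{equation*}
are isomorphisms.
Moreover $\coh^q(Y_m,\oK(Z))=0$ for $q<n$ and for all $m$.
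\end{lem}
\begin{proof}
On $S_l$, the operator $\theta$ acts on the cohomology sheaves of $\oK(B)$
as $l$.
So $\theta-l$ is nilpotent on $\coh^q_c(S_l,\oK(B))$.
The first assertion follows from the long exact sequences
of the filtration $\{Y_l\}$.

By Proposition \ref{vanishing theorem},
$\coh^q(Y,\oK(B))=0$ for $q<n$.
Hence $\coh^q_c(S_l,\oK(B))=0$ for $q<n$ and for all $l$.
By \eqref{inclusions:eq},
the complexes $\oK(B)$ and $\oK(Z)$ are quasi-isomorphic on $S_l$.
Since $Y_m$ is the disjoint union of the $S_l$ with $l\ge m$,
we obtain the second assertion.
\end{proof}

\begin{prop}
\label{leading term}
The image of $[\varphi]$ in $M'=\coh^n(Y_w,K(Z))$ is of the form $t^w\psi$,
where $\psi\in M'$ satisfies $N^{k-1}\psi(0)\ne0$ in $M'/tM'$.
\end{prop}
\begin{proof}
By \eqref{inclusions:eq} and Lemma \ref{free}, we have
$\coh^n(Y_w,K(B_w))=t^wM'$.
So the image of $[\varphi]$ is of the form $t^w\psi$.
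Division by $t^w$ gives an isomorphism
\begin{equation*}
\coh^n(Y_w,\oK(B_w))\simeq M'/tM',
\end{equation*}
under which $\theta-w$ corresponds to $N$, and $[\varphi]$ to $\psi(0)$.
Consider the morphism
\begin{equation*}
\beta:\coh^n(Y,\oK(B))\longrightarrow\coh^n(Y_w,\oK(B_w)).
\end{equation*}
It annihilates the generalized eigenspaces
for the eigenvalues different from $w$.
By Lemma \ref{eigenspaces} and \eqref{inclusions:eq},
its restriction to $\coh^n(Y,\oK(B))_{(w)}$
is identified with the second arrow of the exact sequence
\begin{equation*}
\coh^{n-1}(Y_{w+1},\oK(B_w))\longrightarrow
\coh^n_c(S_w,\oK(B_w))\longrightarrow\coh^n(Y_w,\oK(B_w)).
\end{equation*}
On $Y_{w+1}$, the complex $\oK(B_w)$ is quasi-isomorphic to $\oK(Z)$.
So the first term vanishes by Lemma \ref{eigenspaces},
and $\beta$ is injective on $\coh^n(Y,\oK(B))_{(w)}$.

Let $\varphi_{(w)}$ be the component of $[\varphi]$ in this eigenspace.
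By Corollary \ref{nonvanishing},
the projection $\oK(B)\longrightarrow Q$ sends $\varphi_{(w)}$ to $[\varphi]$,
and hence $(\theta-w)^{k-1}\varphi_{(w)}\ne0$.
Applying $\beta$, we obtain $N^{k-1}\psi(0)\ne0$.
\end{proof}

\begin{thm}
\label{main theorem}
Let $(X,Y+Z)\longrightarrow C$ be a semistable pair
of relative dimension $n$ such that $X\setminus(Y\cup Z)$ is affine,
and let $\varphi$ be a volume form.
Let $w$ be the level of an irreducible component of the stable limit.
Then, for every $j$ with $0\le j<k(w)$,
there exist $\gamma\in\coh_n(X_t,Z_t;\bZ)$ and $c\in\bC\setminus\{0\}$
such that
\begin{equation*}
\int_{\gamma}\varphi_t=c\,t^w(\log t)^j\,(1+o(1))\qquad(t\to0).
\end{equation*}
\end{thm}
\begin{proof}
By \ref{base change}, we may work on the model of Lemma \ref{good model}.
Set $M=\coh^n(Y,K(Z))$.
Under \eqref{normal form:eq},
the restriction $M\longrightarrow M'$ is the $\bC\{t\}$-linear extension of
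$r:M/tM\longrightarrow M'/tM'$, and $r$ commutes with $N$.
By Theorem \ref{Steenbrink}, $r$ is the complexification of
\begin{equation*}
\coh^n(Y,\Psi)\longrightarrow\coh^n(Y_w,\Psi).
\end{equation*}
Write $[\varphi]=\sum_{m\ge0}t^mv_m$ with $v_m\in M/tM$.
Proposition \ref{leading term} says that
\begin{equation*}
r(v_m)=0\ \text{ for }m<w,\qquad N^{k-1}r(v_w)\ne0.
\end{equation*}
Let $l\ge k-1$ be the largest integer with $N^lr(v_w)\ne0$.
Choose a $\bQ$-linear form $\lambda$ on $\coh^n(Y_w,\Psi)$
with $\lambda(N^lr(v_w))\ne0$, and set
\begin{equation*}
\gamma=\lambda\circ r\circ(2\pi\sqrt{-1}N)^{l-j}.
\end{equation*}
The operator $-2\pi\sqrt{-1}N$ is the logarithm of the monodromy,
and so it is rational.
Thus $\gamma$ is a rational linear form on
$\coh^n(Y,\Psi)=\coh^n(X_t,Z_t;\bQ)$.
After multiplying $\lambda$ by a positive integer,
$\gamma$ is given by an integral homology class.
Since the flat sections are $t^{-N}v$, its period is
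\begin{equation*}
\int_{\gamma}\varphi_t=\sum_{m\ge w}t^m\gamma(t^Nv_m).
\end{equation*}
The coefficient $\gamma(t^Nv_w)$ is a polynomial in $\log t$
of degree exactly $j$.
\end{proof}

\begin{cor}
\label{PF}
The indicial polynomial at $t=0$ of the Picard--Fuchs operator of
$[\varphi_t]\in\coh^n(X_t,Z_t;\bC)$ is divisible by
\begin{equation*}
\prod_{w}(\theta-w)^{k(w)},
\end{equation*}
where $w$ runs through the distinct levels.
In particular, $\sum_wk(w)\le\dim\coh^n(X_t,Z_t;\bC)$.
If $(U,\varphi)$ is obtained from another family
by a base change with ramification index $e$ at $0$,
then the monodromy of that family on the compactly supported cohomology
of degree $n$ has a Jordan block of size at least $k(w)$
for the eigenvalue $\exp(2\pi\sqrt{-1}\,w/e)$.
\end{cor}
\begin{proof}
Write the operator as $I(\theta)+tL$,
where $L$ is a polynomial in $\theta$ with holomorphic coefficients.
By the proof of the theorem, it annihilates a function
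whose lowest term is $t^wp(\log t)$ with $\deg p=k(w)-1$.
Then $I(\theta)$ annihilates this term,
so that $(\theta-w)^{k(w)}$ divides $I$.
In the coordinate $t_1=t^e$, the same period contains the term
$t_1^{w/e}(\log t_1)^{k(w)-1}$.
This gives a Jordan block on homology.
It gives one on the dual space as well,
because the monodromy is real and its eigenvalues are roots of unity.
\end{proof}

\begin{cor}
\label{criterion}
Assume that the quotient
$\int_{\gamma_1}\varphi_t\big/\int_{\gamma_2}\varphi_t$
does not tend to $0$
for any $\gamma_1,\gamma_2\in\coh_n(X_t,Z_t;\bZ)$
whose periods are not identically zero.
Then $Y_c$ is irreducible, and $Y_c\setminus Z_c$
is a normal variety with Gorenstein canonical singularities.
\end{cor}
\begin{proof}
By the theorem, there is only one level $w$, and $k(w)=1$.
Thus $V=Y_c\setminus Z_c$.
By the connectedness theorem \cite[5.48]{KM},
the union of the lc places meets the fiber over a point of $V$
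in a connected set.
So exactly one lc place meets this fiber,
and it is a component of $Y_c$.
Hence $(X_c,D_c)$ is plt along $V$.
By \cite[5.50, 5.51]{KM}, $V$ is normal and klt.
Its canonical sheaf is generated by $t^{-w}\varphi$,
so that its singularities are Gorenstein and canonical.

The fiber $Y_c$ is connected and Cohen--Macaulay,
and hence connected in codimension one.
If it were reducible, two of its components would contain
a common subvariety of codimension two in $X_c$.
At most two components of the reduced boundary of a log canonical pair
contain such a subvariety \cite[2.31]{Kollar}.
So this subvariety would meet $V$, contrary to the normality of $V$.
\end{proof}

\begin{cor}
\label{general type}
Let $S\longrightarrow C$ be a projective family
whose fibers over $C\setminus\{0\}$ are connected manifolds of dimension $n$,
such that $K_S$ is ample over $C$ and $(S,S_0)$ is log canonical.
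Let $\sigma$ be a non-zero $m$-canonical form on the generic fiber.
Let $U_t$ be a connected component
of the \'etale covering of $S_t\setminus\dv\sigma_t$
defined by the $m$-th roots of $\sigma_t$.
Then, for every irreducible component $E$ of $S_0$,
there is an integral Borel--Moore cycle $\gamma$ on $U_t$ with
\begin{equation*}
\int_{\gamma}\sigma_t^{1/m}=c\,t^{\ord_E(\sigma)/m}(1+o(1)),\qquad c\ne0.
\end{equation*}
\end{cor}
\begin{proof}
The variety $U_t$ is affine, because $\dv\sigma_t$ is ample.
The form $\varphi_t=\sigma_t^{1/m}$ has no zeros and is square integrable.
So it extends holomorphically to every smooth compactification.
After a base change, which does not affect the assertion,
we obtain a semistable pair with a volume form.

Let $E'$ be a divisorial valuation of the function field of $X$
lying over $E$.
Since $(S,S_0)$ is log canonical,
the sections of a very ample multiple of $K_S+S_0$
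pull back to sections of the same multiple of $K_{X_c}+D_c$.
One of them is a generator at the generic point of $E$.
Its pull-back has order zero along $E'$ as a logarithmic form.
As $(X_c,D_c)$ is log canonical,
this pull-back does not vanish on the center of $E'$ in $X_c$.
Therefore the rational map from $X_c$ to $S$
is defined at the generic point of that center,
and sends it to the generic point of $E$.
Hence the center is a component of $Y_c$.
Both fibers are reduced, so that its level is $\ord_E(\sigma)/m$.
Now apply Theorem \ref{main theorem}.
\end{proof}

\begin{rmk}
\label{examples}
Relative cycles are necessary.
Take a fixed curve $y^2=p(x)$ of genus two with $p(0)=0$,
the form $\varphi_t=(x-t^2)\,dx/y$, and its zero set $Z_t$.
The two zeros collide at $t=0$,
and the stable limit has a rational component of level $3$.
The absolute periods are of the form $c_0+c_1t^2$.
The cycle of the theorem is the short path between the zeros.

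The converse of the theorem does not hold.
In a family of Calabi--Yau threefolds with smooth total space
which acquires an ordinary double point away from $Z$,
the only level is $0$,
whereas the period of the vanishing sphere has order $1$.
\end{rmk}

\end{document}
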